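# On the Tracy–Widom fluctuations of the canonical correlation coefficients between the past and the future of a high-dimensional time series, with application to testing its state-space dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimal dimension $P$ of the state-space representations of an $M$-dimensional time series observed in white noise is classically estimated by counting the significant sample canonical correlations between $L$ past and $L$ future observations. When $L$ is fixed and $ML$ is proportional to the sample size $N$, Tieplova and Loubaton identified the coefficients that leave the bulk. We determine the fluctuations of the largest remaining coefficients, which govern the probability of overestimating $P$. With an explicit normalization depending only on $M$, $L$ and $N$, they converge to the Airy point process. The number of lags may grow as fast as $M^{1/2-\epsilon}$. The noise may be real or complex, need not be Gaussian, and has an arbitrary unknown covariance matrix. The power of the signal need not be bounded. We deduce a test for $P$ whose asymptotic level is controlled over the whole model, and is exact when the signal is above the detection threshold.

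## I. Introduction

### A. The problem and the results

We consider an $M$-dimensional time series

$$y_n=u_n+v_n,\qquad x_{n+1}=Ax_n+Bi_n,\qquad u_n=Cx_n+Di_n, \tag{1.1}$$

where the state $x_n$ has dimension $P$, the input $i_n$ is a $K$-dimensional white noise, and $v_n$ is a white noise with unknown covariance matrix $R_N$. Let

$$Y_p=(y_{n+l-1})_{l\le L,\,n\le N},\qquad Y_f=(y_{n+L+l-1})_{l\le L,\,n\le N}$$

be the $ML\times N$ block-Hankel matrices of the past and the future. We denote by $\hat\rho_1\ge\hat\rho_2\ge\dots$ the canonical correlation coefficients between their row spaces. At most $P$ of their population counterparts are nonzero. Following Akaike [2], one estimates $P$ by counting the significant $\hat\rho_i$.

Tieplova and Loubaton [1] studied this method for complex Gaussian noise, with $L$ fixed and $c_N=ML/N\to c_*$. For $c_*<1/2$, they proved that each squared population coefficient above $c_*/(1-c_*)$ produces one outlier. All the other $\hat\rho_i^2$ lie asymptotically in $[0,4c_*(1-c_*)]$. Their estimator counts the coefficients that exceed the edge by a margin chosen by the user. Its error probability depends on the law of the first coefficient that is not an outlier, and a first-order theory gives no access to this law.

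We obtain this law. If there are $s_N$ outliers, then

$$\left(\frac{\hat\rho_{s_N+i}^2-4c_N(1-c_N)}{\sigma_N}\right)_{i\le k}\Longrightarrow(\mathfrak a_i)_{i\le k},\qquad \sigma_N=\frac{\big(16c_N(1-c_N)(1-2c_N)^4\big)^{1/3}}{N^{2/3}}. \tag{1.2}$$

Here $\mathfrak a_1>\mathfrak a_2>\dots$ is the Airy$_\beta$ point process, with $\beta=1$ for real data and $\beta=2$ for complex data. In particular, $\mathfrak a_1$ has the Tracy–Widom law. The precise statement is Theorem II.1, and Theorem II.2 gives the resulting test.

The convergence holds for $L\le M^{1/2-\epsilon}$, that is, for $L$ almost as large as $N^{1/3}$. Each noise sample is then repeated a polynomial number of times in the data matrices. The equation satisfied by the resolvent has a number of modes of order $L$, and the slowest nonconstant modes have a stability gap of order $1/L$. The restriction on $L$ says that this gap dominates $N^{-1/3}$. The same comparison determines the Tracy–Widom regime of random band matrices [11]. We therefore expect the exponent $1/2$ to be optimal, but we do not prove this.

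### B. On the literature

For independent observations, the Tracy–Widom law for canonical correlations is due to Johnstone [4] in the Gaussian case. Finite rank alternatives are treated in [5], and non-Gaussian entries in [6]. The closest results for dependent data are those of Bykhovskaya and Gorin [7]. They obtain Airy$_1$ limits for a modified Johansen statistic in Gaussian autoregressions of fixed order, by a coupling with the Jacobi ensemble. The results of [1], [3] on block-Hankel matrices are of first order.

The edge universality theorem for correlated matrices of [8] assumes decaying correlations and a nondegenerate covariance. Block-Hankel matrices satisfy neither condition. For a fixed polynomial in Wigner matrices, see [9] for edge rigidity in degree two and [10] for bulk universality. In our model the number of terms grows with $L$.

Several ideas below come from earlier work:

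- the linearisation of canonical correlations [1], [6];
- the separation of the unstable direction of the Dyson equation [8];
- Green function comparison [12], [13], and the exchange of entries under a smooth cutoff [17];
- deformations that keep the deterministic equivalent fixed [16];
- the gain provided by centred observables [14], and its use in comparing a structured matrix with a mean-field one [15].

Our main new ingredient is a continuity argument on the real axis. It controls the one-resolvent and two-resolvent quantities of all the modes simultaneously.

### C. Assumptions, notations and basic tools

**Assumption 1.** $c_N\to c_*\in(0,1/2)$, and $L\le N^{1/3-\epsilon}$ for some $\epsilon\in(0,1/3)$.

**Assumption 2.** $v_n=R_N^{1/2}\xi_n$ with $R_N>0$. The entries $\xi_{m,n}$ are independent and have uniformly bounded fifth absolute moments. Their moments of order at most three are those of a standard real Gaussian variable ($\beta=1$) or of a standard circular complex Gaussian variable ($\beta=2$). If $\beta=1$, all the data are real.

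**Notations.** We write $c=c_N$ and $\langle B\rangle=\operatorname{Tr}B/(4N)$. Outside (1.1) and Theorem II.2, $B$ denotes a generic matrix. The operator, Frobenius and Schatten norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_p$. The number of positive eigenvalues of $B$ is $n_+(B)$. Constants implicit in $O(\cdot)$ and $\lesssim$ do not depend on $N$ or on the interpolation parameters. An event holds with overwhelming probability (w.o.p.) if its complement has probability $O(N^{-q})$ for every $q$.

**Meyer's inequality** [18, Section 1.5]. Let $g$ be a standard Gaussian vector in $\mathbb R^d$, and let $\mathsf u:\mathbb R^d\to\mathbb C^d$ be bounded and Lipschitz. For $1<p<\infty$,

$$\Big\|\sum_\mu(g_\mu \mathsf u_\mu-\partial_\mu \mathsf u_\mu)\Big\|_{L^p}\le C_p\big(\sup\|\mathsf u\|+\operatorname{ess\,sup}\|\nabla \mathsf u\|_F\big), \tag{1.3}$$

where $C_p$ does not depend on $d$.

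**Deformed Gaussian ensembles.** We use the following special case of the edge universality theorem, band rigidity and band mass formula of [8].

**Proposition I.1.** *Let $W$ be a GOE or GUE matrix of size of order $N$, with off-diagonal variance $1/(4N)$. Let $B$ be deterministic, bounded and of the same symmetry class. For $\operatorname{Im}z>0$, let $\mathsf M(z)$ be the unique solution with positive imaginary part of $\mathsf M^{-1}=B-z-\langle\mathsf M\rangle$. Assume that, for a real $z_*$:*

- *$\mathsf M$ is bounded in a fixed neighbourhood of $z_*$;*
- *$\operatorname{Im}\langle\mathsf M\rangle$ vanishes on an interval of fixed length to the right of $z_*$;*
- *$\operatorname{Im}\langle\mathsf M(z_*-x)\rangle\sim\sqrt{x/\kappa_N}$ as $x\downarrow0$, with $\kappa_N$ of order one.*

*Then, for a small $c_0>0$, exactly $n_+(\mathsf M(z_*))$ eigenvalues of $B+W$ exceed $z_*+c_0$ w.o.p. The next $k$ eigenvalues, centred at $z_*$ and multiplied by $(4N)^{2/3}\kappa_N^{-1/3}$, converge in law to $(\mathfrak a_i)_{i\le k}$.*

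## II. The largest canonical correlation coefficients and the estimation of $P$

### A. Main results

For $i=p,f$, write $N^{-1/2}(I_L\otimes R_N^{-1/2})Y_i=U_i+W_i$, where $U_i$ comes from $u$ and $W_i$ from $v$. This transformation preserves the row spaces. Let $\rho_{1,N}\ge\rho_{2,N}\ge\dots$ be the singular values of

$$\mathcal C=(I+U_fU_f^*)^{-1/2}\,U_fU_p^*\,(I+U_pU_p^*)^{-1/2}.$$

**Theorem II.1.** *Under Assumptions 1 and 2, let $u$ be any deterministic signal such that $U_p$ and $U_f$ have rank $O(N^{1/3-\epsilon})$. Assume that the numbers $\rho_{i,N}^2$ stay at distance at least $\epsilon$ from $c/(1-c)$, and let $s_N$ be the number of them above it. Then (1.2) holds for every fixed $k$. If $s_N\ge1$, then $(\hat\rho_{s_N}^2-4c(1-c))/\sigma_N\to+\infty$ in probability.*

For $\alpha\in(0,1)$, define $q_\alpha$ by $\mathbb P(\mathfrak a_1>q_\alpha)=\alpha$, and set

$$\hat P_\alpha=\#\{i:\hat\rho_i^2>4c(1-c)+q_\alpha\sigma_N\}.$$

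**Theorem II.2.** *Consider the stationary model (1.1) under Assumptions 1 and 2. Let $K,P,A,B$ be fixed, with $A$ of spectral radius less than one and $(A,B)$ controllable. Let the $i_n$ be i.i.d., centred and independent of $v$, with identity covariance and finite fourth moments. The matrices $C_N$, $D_N$ and $R_N>0$ are arbitrary.*

1. *We always have $\limsup\mathbb P(\hat P_\alpha>P)\le\alpha$.*
2. *Let $\rho^0_{P,N}$ be the $P$-th population canonical correlation between $L$ past and $L$ future values of $y$. If $\liminf(\rho^0_{P,N})^2>c_*/(1-c_*)$, then (1.2) holds with $s_N=P$, and*
$$\mathbb P(\hat P_\alpha<P)\to0,\qquad \mathbb P(\hat P_\alpha=P)\to1-\alpha.$$

Thus, rejecting "the dimension is at most $P$" when $\hat P_\alpha>P$ is a test of asymptotic level $\alpha$. The case $u=0$ gives a whiteness test. In the setting of [1], the condition in item 2 is the consistency condition found there.

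### B. Linearisation

Let $\mathbf W=\operatorname{diag}(W_p,W_f)$ and $\mathbf U=\operatorname{diag}(U_p,U_f)$, and put

$$X=\begin{pmatrix}0&\mathbf W\\ \mathbf W^*&0\end{pmatrix},\qquad U=\begin{pmatrix}0&\mathbf U\\ \mathbf U^*&0\end{pmatrix},\qquad \chi=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

Set $a=\sqrt c$, $b=\sqrt{1-c}$ and $\rho_+=2ab$. For $0<\rho<1$, define

$$H(\rho)=\operatorname{diag}\big(0,\,-b(1-2c)(\chi-\rho)^{-1}\otimes I_N\big)+U+X.$$

The lower diagonal block has $N$ positive eigenvalues. Its Schur complement is congruent to $\begin{pmatrix}-\rho Y_pY_p^*&Y_pY_f^*\\Y_fY_p^*&-\rho Y_fY_f^*\end{pmatrix}$. Hence

$$n_+(H(\rho))=N+\#\{i:\hat\rho_i>\rho\}. \tag{2.1}$$

We index the first block by $(l,m)$, with $l\le2L$ and $m\le M$. We index the second block by $(i,n)$, with $i\in\{p,f\}$ and $n\le N$. With $\mathcal I_p=\{1,\dots,L\}$ and $\mathcal I_f=L+\mathcal I_p$,

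$$\mathbf W_{(l,m),(i,n)}=N^{-1/2}\,\mathbf 1_{l\in\mathcal I_i}\,\xi_{m,n+l-1}.$$

Define, on the first and second block respectively,

$$F_k^{ii'}=\sum_{l\in\mathcal I_i,\ l'\in\mathcal I_{i'},\ l-l'=k}e_le_{l'}^*\otimes I_M,\qquad G_k^{ii'}=e_ie_{i'}^*\otimes\sum_{n'-n=k}e_ne_{n'}^*,$$

and set

$$\mathcal S[B]=\frac1N\sum_{|k|<2L}\sum_{i,i'}\Big(F_k^{ii'}\operatorname{Tr}\big((G_k^{ii'})^*B\big)+G_k^{ii'}\operatorname{Tr}\big((F_k^{ii'})^*B\big)\Big). \tag{2.2}$$

For $\beta=2$ we have $\mathcal S[B]=\mathbb E(XBX)$. Thus $\mathcal S$ preserves positivity, and $\langle B\mathcal S[B']\rangle=\langle\mathcal S[B]B'\rangle$.

The deterministic equivalent at the edge is

$$T=\operatorname{diag}(-a^{-1}I_{2ML},\ \Gamma\otimes I_N),\qquad \Gamma=aI_2-b\chi.$$

Direct calculation gives

$$\mathcal S[T]=\operatorname{diag}(aI,-aI),\quad \mathcal S[T^2]=I,\quad \langle T^2\rangle=1,\quad \kappa:=-\langle T^3\rangle=\frac{b^2(1-2c)}{2a}>0, \tag{2.3}$$

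and $H(\rho_+)=T^{-1}+\mathcal S[T]+U+X$.

Let $\varphi(B)=\langle T^2B\rangle$. Let $\mathcal A$ be the six-dimensional algebra of matrices $\operatorname{diag}(x I_{ML},x' I_{ML},\Gamma'\otimes I_N)$, where $\Gamma'$ is $2\times2$. Sections III and IV prove the following result.

**Theorem II.3.** *Under Assumptions 1 and 2, let $U$ be any deterministic Hermitian matrix, real if $\beta=1$, of rank $O(N^{1/3-\epsilon})$, such that $\hat T=(T^{-1}+U)^{-1}$ has bounded norm. Put $H=T^{-1}+\mathcal S[T]+U+X$. Let $Z_1,\dots,Z_k\in\mathcal A$ be real symmetric, with*

$$\|Z_i\|\lesssim N^{-2/3},\qquad (4N)^{2/3}\kappa^{-1/3}\varphi(Z_i)\to x_i. \tag{2.4}$$

*Then*
$$\big(n_+(H-Z_i)-n_+(\hat T)\big)_{i\le k}\Longrightarrow\big(\#\{j:\mathfrak a_j>x_i\}\big)_{i\le k}.$$

### C. In the presence of signal

**Proof of Theorem II.1.** Put $\mathbf D=I+\mathbf U\mathbf U^*$. The Schur complement of the lower block of $T^{-1}+U$ is

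$$-aI-\mathbf U(\Gamma\otimes I)\mathbf U^*=\mathbf D^{1/2}\,\mathbf C\,\mathbf D^{1/2},\qquad \mathbf C=\begin{pmatrix}-aI&b\,\mathcal C^*\\ b\,\mathcal C&-aI\end{pmatrix}. \tag{2.5}$$

The eigenvalues $-a\pm b\rho_{i,N}$ of $\mathbf C$ are bounded away from zero, and $s_N$ of them are positive. The matrices $\mathbf D^{-1/2}$ and $\mathbf D^{-1/2}\mathbf U$ are contractions, so the block inversion formula shows that $\hat T$ is bounded. Since $\Gamma$ has one positive eigenvalue, $n_+(\hat T)=N+s_N$.

Take $\rho^2=\rho_+^2+x\sigma_N$ and $Z=H(\rho_+)-H(\rho)$. Then

$$Z=(\rho-\rho_+)\,b(1-2c)\operatorname{diag}\big(0,(\chi-\rho_+)^{-2}\otimes I_N\big)+O(N^{-4/3}).$$

Using $\Gamma^2=I-\rho_+\chi$ and $1-\rho_+^2=(1-2c)^2$, we get

$$\varphi(Z)=\frac{x\sigma_N}{8a(1-2c)}+O(N^{-4/3})=x\,\kappa^{1/3}(4N)^{-2/3}+O(N^{-4/3}).$$

By (2.1) and Theorem II.3, $\#\{i:\hat\rho_i^2>\rho_+^2+x\sigma_N\}-s_N$ converges in law to $\#\{j:\mathfrak a_j>x\}$, jointly for finitely many $x$. Both assertions follow. ∎

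**Proof of Theorem II.2.** The vector $(u_n,\dots,u_{n+2L-1})$ is a linear image of $(x_n,i_n,\dots,i_{n+2L-1})$. Hence $U_p$ and $U_f$ have rank $O(L)$.

The latter vector has dimension $O(L)$, and its covariance matrix is bounded below. Each entry of its sample covariance matrix has variance $O(1/N)$. As $L^2/N\to0$, the sample covariance matrix lies between $1-o_{\mathbb P}(1)$ and $1+o_{\mathbb P}(1)$ times the true one.

These inequalities are preserved by linear maps and by adding the noise covariance. The numbers $1\pm\rho_i$ are the generalized eigenvalues of a joint covariance matrix with respect to its block-diagonal part. Therefore $\max_i|\rho_{i,N}-\rho^0_{i,N}|\to0$ in probability. Moreover $\rho^0_{i,N}=0$ for $i>P$. Item 2 follows from Theorem II.1 by conditioning on $u$.

For item 1, let $\Pi'$ be the spectral projection of $\mathbf C$ on $(-a/2,\infty)$. Its rank is at most $P$ with probability tending to one. Add to $U$ the positive matrix $\operatorname{diag}(\mathbf D^{1/2}\Pi'\mathbf D^{1/2},0)$. This can only increase the left side of (2.1). It replaces $\mathbf C$ in (2.5) by $\mathbf C+\Pi'$, whose inverse is bounded. Theorem II.3 thus applies to the modified matrix, with $n_+(\hat T)\le N+P$. Hence $\limsup\mathbb P(\hat P_\alpha>P)\le\mathbb P(\mathfrak a_1>q_\alpha)$. ∎

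## III. The case of Gaussian noise

### A. General approach

In this section, the $\xi_{m,n}$ are Gaussian. Let $W$ be an independent GOE or GUE matrix with off-diagonal variance $1/(4N)$. For $t\in[0,1]$, put

$$X_t=\sqrt{1-t}\,X+\sqrt t\,W,\qquad \mathcal S_t[B]=(1-t)\mathcal S[B]+t\langle B\rangle I,\qquad H_t=\hat T^{-1}+\mathcal S_t[T]+X_t.$$

Then $H_0=H$, and $H_1$ is a deformed Gaussian ensemble. For every $t$,

$$\mathcal S_t[T^2]=I,\qquad \varphi(\mathcal S_t[B])=\langle B\rangle. \tag{3.1}$$

We show that the law of the eigenvalue counts changes little between $t=0$ and $t=1$. We fix

$$\delta=\epsilon/1000,\qquad \theta_0=N^{-1/3+\delta},\qquad \eta=N^{-2/3-2\delta},\qquad \eta'=N^{-2/3-\delta/2}.$$

### B. Preliminary results

**Degrees.** Give the index $(l,m)$ the weight $l$, and the index $(i,n)$ the weight $-n$. The *component of degree $k$* of a matrix $B$, denoted $B_k$, keeps the entries whose row weight minus column weight is $k$. Degrees add under multiplication. Matrices of nonzero degree have zero trace, and $\mathcal S_t$ preserves degrees. We write $|B|_*=\sum_k\|B_k\|$.

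Let $\mathcal J_k$ be the set of matrices

$$\sum_{l\in\mathcal I}e_le_{l-k}^*\otimes I_M\ \text{ on the first block},\qquad e_ie_{i'}^*\otimes\sum_{n\in\mathcal I}e_ne_{n+k}^*\ \text{ on the second block},$$

where $\mathcal I$ is any interval, possibly empty, on which the expression makes sense. These matrices have degree $k$. The set $\mathcal J=\bigcup_k\mathcal J_k$ has $O(N^3)$ elements and is closed under products and adjoints.

A matrix is *simple* if it is a linear combination of a bounded number of elements of $\mathcal J$. By subdividing the intervals, we can choose its coefficients to be bounded by its norm. The elements of $\mathcal A$ are simple. By (2.2),

$$\mathcal S_t[B]=\sum_jd_jJ_j\langle J_j'B\rangle,\qquad J_j\in\mathcal J_{k_j},\quad J_j'\in\mathcal J_{-k_j},\quad |k_j|<2L. \tag{3.2}$$

Each degree occurs a bounded number of times, and the $d_j\in[0,4]$ are affine in $t$. The covariance of $X_t$ is

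$$\mathbb E\,(X_t)_{xy}(X_t)_{zw}=\frac1{4N}\sum_jd_j\Big((J_j)_{xw}(J_j')_{zy}+\mathbf 1_{\beta=1}(J_j)_{xz}(J_j')_{wy}\Big). \tag{3.3}$$

**Stability.** Put $\gamma_0=1$ and $\gamma_k=\min(1,t+|k|/L)$ for $k\ne0$. Then

$$\sum_{|k|<2L}\gamma_k^{-1}\lesssim L\log N,\qquad \int_0^1\sum_{|k|<2L}\gamma_k^{-2}\,dt\lesssim L\log N. \tag{3.4}$$

**Lemma III.1.** *There is a constant $\theta_1>0$ with the following property. For $0\le\theta\le\theta_1$, there are a real symmetric $\omega_\theta=\theta I+O(\theta^2)$ in $\mathcal A$ and a real $E_\theta=\kappa\theta^2+O(\theta^3)$ such that $T_\theta=(T^{-1}-\omega_\theta)^{-1}$ satisfies*

$$\omega_\theta=E_\theta I+\mathcal S_t[T_\theta-T]. \tag{3.5}$$

*Let $\mathcal L_\theta[B]=\mathcal S_t[T_\theta BT_\theta]$ and $r\in[0,1]$.*

1. *If $\theta>0$, then $\|(1-r\mathcal L_\theta)^{-1}\|\lesssim1/\theta$.*
2. *If $\theta\in\{0,\theta_0\}$ and $k\neq0$, then $\|(1-r\mathcal L_\theta)^{-1}\|\lesssim1/\gamma_k$ on matrices of degree $k$. For $\theta=0$, this also holds on the matrices of degree $0$ in $\ker\varphi$.*

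The proof is in Appendix A. We take $\theta_1$ so small that $\omega_{\theta_1}\gtrsim I$ and $E_{\theta_1}\gtrsim1$, and that $\hat T_\theta=(\hat T^{-1}-\omega_\theta)^{-1}$ is bounded for $0\le\theta\le\theta_1$. Then $n_+(\hat T_\theta)=n_+(\hat T)$. The family

$$H_{\theta,r}=\hat T_\theta^{-1}+r\mathcal S_t[T_\theta]+\sqrt r\,X_t,\qquad 0\le r\le1,$$

joins $\hat T_\theta^{-1}$ to $H_t-E_\theta$.

**Controlled resolvents.** Let $\Pi$ be the orthogonal projection on the range of $U$. Put $\varpi_0=1/\theta_0$ and $\varpi_k=1/\gamma_k$ for $k\neq0$. The sum of $\varpi_k$ over any $O(L)$ distinct degrees is $O(1/\theta_0)$.

For $\Omega\ge0$, let $\|B\|_\Omega^2=\langle\Omega B\Omega B^*\rangle$. We call $\Omega$ *$\tau$-admissible* if it is real when $\beta=1$, and if

$$\|J\|_\Omega^2\le\tau\varpi_k,\qquad \|J\Pi J^*\|_\Omega^2\le\tau\qquad\text{for all }k\text{ and all }J\in\mathcal J_k.$$

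Since $I$ is a sum of three elements of $\mathcal J_0$, this implies

$$\|\Omega\|^2\le\operatorname{Tr}\Omega^2\lesssim N\tau/\theta_0. \tag{3.6}$$

A matrix is *$\tau$-controlled* if it equals $\Omega^{1/2}O\Omega^{1/2}$ with $\Omega$ $\tau$-admissible and $\|O\|\le1$. We repeatedly use the following identity. If $Q=\Omega^{1/2}O\Omega^{1/2}$ and $\tilde V=\Omega^{1/2}V\Omega^{1/2}$ satisfy $\|O\|\|\tilde V\|\le1/2$, then

$$(Q^{-1}-V)^{-1}=\Omega^{1/2}(I-O\tilde V)^{-1}O\,\Omega^{1/2}. \tag{3.7}$$

**Lemma III.2.** *Fix $\theta\in\{0,\theta_0,\theta_1\}$ and $\tau\in[1,N^{1/2}]$, and let $\psi\ge\tau N^{-2/3-\delta/2}$. W.o.p., the following holds for all $r\in[0,1]$ and all simple $Z$ with $\|Z\|\le1$.*

*Suppose that $Q=(H_{\theta,r}-Z)^{-1}$ exists and is $\tau$-controlled, and that $w=Z+r\mathcal S_t[Q-T_\theta]$ satisfies $|w|_*\le N^{-1/4}$. Then, for $B=J$ or $B=J\Pi J^*$ with $J\in\mathcal J$,*

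$$\langle B(Q-T_\theta)\rangle=\langle B(T_\theta wT_\theta+T_\theta wT_\theta wT_\theta)\rangle+O(\psi). \tag{3.8}$$

*Consequently, for $|k|<2L$,*

$$(1-r\mathcal L_\theta)w_k=Z_k+r\,\mathcal S_t[T_\theta wT_\theta wT_\theta]_k+O(\psi), \tag{3.9}$$

*while $w_k=Z_k$ for $|k|\ge2L$.*

The proof is in Appendix B.

### C. The resolvent to the right of the edge

From now on $E=E_{\theta_0}$, which is of order $N^{-2/3+2\delta}$.

**Proposition III.1.** *W.o.p., $Q_E=(H_t-E)^{-1}$ exists, $n_+(H_t-E)=n_+(\hat T)$, and the positive eigenvalues of $Q_E$ are $O(1)$. The matrix $\Omega=|Q_E|$ is $O(1)$-admissible, and*

$$|\langle Q_E-T_{\theta_0}\rangle|+|\mathcal S_t[Q_E-T_{\theta_0}]|_*\lesssim N^{-1/3}. \tag{3.10}$$

**Proof.** We treat $\theta=\theta_1$ first and then $\theta=\theta_0$. We work on the events of Lemma III.2 for $\tau=4N^{\delta/2}$ and $\psi=4N^{-2/3}$. Consider the following property of $r$:

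> $(\ast)$ $Q=H_{\theta,r}^{-1}$ exists, $\Omega=|Q|$ is $N^{\delta/2}$-admissible, and $|r\mathcal S_t[Q-T_\theta]|_*\le N^{-1/3}$.

It holds at $r=0$, where $Q=\hat T_\theta$ is bounded. It is a closed condition by (3.6). It therefore suffices to show that, if it holds on $[0,r]$, then its inequalities are strict at $r$.

Let $Z=\zeta J^*$ with $\zeta\in\mathbb C$ and $|\zeta|\le N^{-2/3}$, where $J\in\mathcal J_k$, or $J=I$ and $k=0$. By (3.6), $\|\Omega\|=o(N^{2/3})$. By (3.7), $Q_\zeta=(H_{\theta,r}-Z)^{-1}$ is therefore analytic in $\zeta$ and $\tau$-controlled.

As long as $|w|_*\le N^{-1/3}$, equation (3.9) and Lemma III.1 give

$$\|w_j\|\lesssim N^{-2/3}\varpi_j\ \text{ for all }j,\qquad\text{hence}\qquad |w|_*\lesssim N^{-1/3-\delta}.$$

By continuity in $\zeta$, these bounds hold on the whole disc. In particular, the last inequality in $(\ast)$ is strict. Equation (3.8) and Cauchy's estimate for the derivative at $\zeta=0$ now give

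$$|\langle J(Q_\zeta-T_\theta)\rangle|\lesssim N^{-2/3}\varpi_k,\qquad |\langle JQJ^*Q\rangle|\lesssim\varpi_k. \tag{3.11}$$

*The case $\theta=\theta_1$.* Item 1 of Lemma III.1 allows us to replace every $\varpi_j$ by $1$ in these bounds. Taking $J=I$ gives $\langle Q^2\rangle\lesssim1$. As $\|B\|_\Omega^2\le\|B\|^2\langle Q^2\rangle$, the matrix $\Omega$ is $O(1)$-admissible. Thus $(\ast)$ holds on $[0,1]$, and $n_+(H_{\theta_1,r})=n_+(\hat T)$ for all $r$.

*The case $\theta=\theta_0$.* Invertibility on $[0,r]$ gives $n_+(H_{\theta_0,r})=n_+(\hat T)$. By (3.5),

$$H_{\theta_0,r}-H_{\theta_1,r}=(1-r)(\omega_{\theta_1}-\omega_{\theta_0})+r(E_{\theta_1}-E_{\theta_0})I\gtrsim I.$$

The two matrices have the same number of positive eigenvalues, so those of $H_{\theta_0,r}$ are bounded away from zero. Hence $\|\Omega+Q\|\lesssim1$, and (3.11) gives $\langle\Omega\rangle\lesssim1$. It follows that

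$$\|J\|_\Omega^2=\langle JQJ^*Q\rangle+O(1)\lesssim\varpi_k.$$

Finally, $B=J\Pi J^*$ is positive and has rank $O(N^{1/3-\epsilon})$. So (3.8) gives $\langle B\Omega\rangle\lesssim N^{-2/3}$, and $\|B\|_\Omega^2\le4N\langle B\Omega\rangle^2\lesssim1$.

Thus $\Omega$ is $O(1)$-admissible and $(\ast)$ holds on $[0,1]$. The bounds obtained at $r=1$ prove the proposition. ∎

### D. The resolvent at the edge

We call $B$ *centred of order $k$* if it is simple, has bounded norm, has only components of degrees $\pm k$, and satisfies $\varphi(B)=0$. An *edge resolvent* is a matrix

$$Q=(H_t-Z'-i\tilde\eta)^{-1},\qquad \tilde\eta\in[\eta,\eta'],$$

where $Z'\in\mathcal A$ is real symmetric and $\|Z'\|\lesssim\theta_0^2$.

Put $V=Z'+i\tilde\eta-E$. Then $Q=(I+QV)Q_E=Q_E+Q_EVQ_E+Q_EVQVQ_E$. Since $\|Q\|\le1/\tilde\eta$, Proposition III.1 and (3.6) give, w.o.p.,

$$Q=\Omega^{1/2}O\Omega^{1/2}\ \text{ with }\ \|O\|\lesssim N^{6\delta},\qquad \tilde\eta\operatorname{Tr}\operatorname{Im}Q=\tilde\eta^2\|Q\|_F^2\lesssim\theta_0^4\operatorname{Tr}\Omega^2\lesssim N^{3\delta}. \tag{3.12}$$

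**Proposition III.2.** *W.o.p., for all edge resolvents $Q,Q'$ and all $B,B'$ centred of order $k$,*

$$|\langle B(Q-T)\rangle|\lesssim N^{-2/3+12\delta}\gamma_k^{-1}, \tag{3.13}$$

$$|\langle(\operatorname{Im}Q)B(\operatorname{Im}Q')B'\rangle|\lesssim N^{-1/3+48\delta}\gamma_k^{-2}. \tag{3.14}$$

*If $B$ and $B'$ are real, then $|\operatorname{Im}\langle QBQB'\rangle|$ satisfies the bound (3.14) as well.*

**Proof.** *Step 1: linear response.* Put $\psi=N^{-2/3+12\delta}$, $\tilde B=\Omega^{1/2}B\Omega^{1/2}$ and $B^\sharp=(1-\mathcal L_0)^{-1}B\in\ker\varphi$. Let $Q=\Omega^{1/2}O\Omega^{1/2}$ be either $Q_E$ or an edge resolvent. We claim that $Q_\zeta=(Q^{-1}-\zeta B)^{-1}$ satisfies

$$\langle B'(Q_\zeta-T)\rangle=\zeta\langle B'TB^\sharp T\rangle+O(\psi/\gamma_k)\quad\text{if}\quad |\zeta|\le\min\Big(N^{-1/3}\gamma_k,\ \frac1{2\|O\|\|\tilde B\|}\Big). \tag{3.15}$$

Apply Lemma III.2 with $\theta=0$ and $r=1$ along the following path. We move $Z$ from $E$ to $E+i\tilde\eta$, then to $Z'+i\tilde\eta$, and finally add $\zeta B$. For $Q=Q_E$ only the last segment is needed. By (3.7) and (3.12), the resolvent is $O(N^{12\delta})$-controlled along the path. At its starting point, $|w|_*\lesssim\theta_0$ by (3.5) and (3.10).

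Write $w=\vartheta I+\zeta B^\sharp+w'$ with $\vartheta=\varphi(w)$, so that $\varphi(w')=0$. By (3.1), $\mathcal L_0[I]=I$ and $\varphi\circ\mathcal L_0=\varphi$. As long as $|w|_*\le N^{-1/3+7\delta}$, equation (3.9), Lemma III.1 and (3.4) give

$$\|w_j'\|\lesssim(\psi+|w|_*^2)/\gamma_j,\qquad |w'|_*\lesssim N^{-2/3+14\delta}L\log N\lesssim N^{-1/3}.$$

Applying $\varphi$ to (3.9) in degree zero gives $\langle TwTwT\rangle=O(\psi)$. Since $\|w-\vartheta I\|\lesssim N^{-1/3}$, this yields $\kappa|\vartheta|^2\lesssim\psi+N^{-1/3}|\vartheta|$. Therefore $|w|_*\lesssim\sqrt\psi=N^{-1/3+6\delta}$.

By continuity, this bound holds along the whole path, and $\|w_j'\|\lesssim\psi/\gamma_j$. Now (3.8) proves (3.15), because $\vartheta I$ contributes $\vartheta\varphi(B')=0$. Taking $\zeta=0$ gives (3.13).

*Step 2: an operator norm bound.* We show that

$$\|\tilde B\|\lesssim N^{1/3+12\delta}/\gamma_k. \tag{3.16}$$

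We may assume that $B$ is Hermitian and that $\Lambda=\|\tilde B\|_4\ge N^{1/3}/\gamma_k$. Use (3.15) with $Q=Q_E$ and $B'=B$ on the disc $|\zeta|\le1/(2\Lambda)$. Cauchy's estimate for the coefficient of $\zeta^3$ gives

$$|\operatorname{Tr}(BQ_E)^4|\lesssim N\Lambda^3\psi/\gamma_k.$$

Let $\Pi_+$ be the positive spectral projection of $Q_E$. Then $\operatorname{Tr}(BQ_E)^4=\operatorname{Tr}(\tilde B-2\tilde B\Pi_+)^4$. As $\Omega^{1/2}\Pi_+$ is bounded,

$$\|\tilde B\Pi_+\|_4\lesssim(\operatorname{Tr}\Omega^2)^{1/4}\lesssim N^{1/3-\delta/4}=o(\Lambda).$$

By Hölder's inequality the trace is $(1+o(1))\Lambda^4$. Hence $\Lambda\lesssim N\psi/\gamma_k$, which proves (3.16).

*Step 3: two resolvents.* We have $\operatorname{Im}Q=\Omega^{1/2}(\tilde\eta\,O\Omega O^*)\Omega^{1/2}$, and $\|\tilde\eta\,O\Omega O^*\|_F\lesssim N^{12\delta}$ by (3.6) and (3.12). The left side of (3.14) is therefore $O(N^{-1+24\delta}\|\tilde B\|\|\tilde B'\|)$, and (3.16) proves (3.14).

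By (3.16), the expansion (3.15) holds on a disc with radius of order $\gamma_kN^{-1/3-18\delta}$. Cauchy's estimate for the first derivative gives

$$\langle QBQB'\rangle=\langle B'TB^\sharp T\rangle+O(N^{-1/3+30\delta}\gamma_k^{-2}).$$

The leading term is real when $B$ and $B'$ are real. ∎

### E. Comparison with the mean-field model

Let $f(x)=\frac12+\frac1\pi\big(2\arctan x-\arctan\frac x2\big)$. This function increases from $0$ to $1$, and $|f(x)-\mathbf 1_{x>0}|\lesssim(1+|x|)^{-3}$. Define

$$\mathcal N_t(Z)=n_+(H_t-Z)-n_+(\hat T),\qquad \mathcal Y_t(Z)=\operatorname{Tr}f\big((H_t-Z)/\eta\big)-n_+(\hat T),$$

$$\mathcal E_t(Z)=(\eta/\eta')^3\,\eta'\operatorname{Tr}\operatorname{Im}(H_t-Z-i\eta')^{-1}.$$

Arguing eigenvalue by eigenvalue, we obtain the deterministic inequalities

$$\mathcal Y_t(Z+\eta')-O(\mathcal E_t(Z))\le\mathcal N_t(Z)\le\mathcal Y_t(Z-\eta')+O(\mathcal E_t(Z)). \tag{3.17}$$

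**Proposition III.3.** *Under (2.4), $\mathcal E_0(Z_i)\to0$ in probability, and $(\mathcal Y_0(Z_i))_i$ converges in law to $(\#\{j:\mathfrak a_j>x_i\})_i$.*

The matrices $Z_i\pm\eta'$ also satisfy (2.4), with the same limits. So this proposition and (3.17) imply Theorem II.3 for Gaussian noise.

**Proof.** By (3.12), $\mathcal E_t(Z_i)\lesssim N^{-3\delta/2}$ w.o.p., for every $t$.

*Step 1: reduction to scalar shifts.* The derivative of $\mathcal Y_t(Z)$ with respect to $H_t$ in a Hermitian direction $h$ is

$$\tfrac1\pi\operatorname{Tr}\Big(h\big(2\operatorname{Im}(H_t-Z-i\eta)^{-1}-\operatorname{Im}(H_t-Z-2i\eta)^{-1}\big)\Big). \tag{3.18}$$

Take $h=Z_i-\varphi(Z_i)I$. The matrix $N^{2/3}h$ is centred of order $0$, and $\langle hT\rangle$ is real. By (3.13), the derivative is $O(N^{-1/3+12\delta})$ along the segment from $Z_i$ to $z_i=\varphi(Z_i)I$. We may thus replace $Z_i$ by $z_i$.

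*Step 2: interpolation.* Let $\dot{\mathcal S}=\mathcal S_1-\mathcal S_0=\sum_j\dot d_jJ_j\langle J_j'\,\cdot\,\rangle$, and let $\Phi$ be smooth with compact support. We differentiate $\mathbb E\,\Phi((\mathcal Y_t(z_i))_i)$ in $t$, using Gaussian integration by parts, (3.3) and (3.18).

The second derivatives of $\Phi$ multiply terms of the form

$$\sum_j\dot d_j\langle(\operatorname{Im}Q)J_j(\operatorname{Im}Q')J_j'\rangle, \tag{3.19}$$

where $Q,Q'$ are edge resolvents. They are symmetric matrices if $\beta=1$. The first derivatives of $\Phi$ multiply terms of the form

$$\operatorname{Im}\Big(\operatorname{Tr}Q\dot{\mathcal S}[T]-\tfrac12\operatorname{Tr}Q\dot{\mathcal S}[Q]-\tfrac12\mathbf 1_{\beta=1}\sum_j\dot d_j\langle QJ_jQ(J_j')^{\mathsf T}\rangle\Big).$$

As $\dot{\mathcal S}$ is symmetric and $\operatorname{Tr}T\dot{\mathcal S}[T]$ is real, this equals

$$-\tfrac12\operatorname{Im}\sum_j\dot d_j\Big(4N\langle J_j(Q-T)\rangle\langle J_j'(Q-T)\rangle+\mathbf 1_{\beta=1}\langle QJ_jQ(J_j')^{\mathsf T}\rangle\Big). \tag{3.20}$$

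By (3.1), $\dot{\mathcal S}[T^2]=0$ and $\varphi\circ\dot{\mathcal S}=0$. Hence the tensor $\sum_j\dot d_jJ_j\otimes J_j'$ is unchanged when $J_j$ and $J_j'$ are replaced by $J_j-\varphi(J_j)I$ and $J_j'-\varphi(J_j')I$. These matrices are real and centred of order $k_j$.

Proposition III.2 now bounds (3.19) and (3.20), w.o.p., by a constant times $N^{-1/3+48\delta}\sum_{|k|<2L}\gamma_k^{-2}$. On the exceptional event they are bounded by a power of $N$. Integrating in $t$ with (3.4), we get

$$\big|\mathbb E\,\Phi((\mathcal Y_0(z_i))_i)-\mathbb E\,\Phi((\mathcal Y_1(z_i))_i)\big|\lesssim N^{-1/3+48\delta}L\log N\to0.$$

*Step 3: the endpoint.* By (3.17), it remains to prove that $(\mathcal N_1(z_i))_i$ has the announced limit, for all scalar shifts satisfying (2.4). Here $H_1=\hat T^{-1}+\langle T\rangle+W$.

Suppose first that $\hat T^{-1}$ is bounded. The matrix $\mathsf M=(\hat T^{-1}-\omega)^{-1}$ solves the equation of Proposition I.1 at the point

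$$z(\omega)=\omega+\langle T\rangle-\langle(\hat T^{-1}-\omega)^{-1}\rangle.$$

The rank assumption gives $\langle\hat T^j\rangle=\langle T^j\rangle+O(N^{-2/3-\epsilon})$ for $j\le3$. By (2.3), on a fixed complex disc,

$$z(\omega)=\kappa\omega^2+O(|\omega|^3)+O(N^{-2/3-\epsilon}).$$

This function has a real nondegenerate critical point $\omega_*$, and both $\omega_*$ and $z_*=z(\omega_*)$ are $o(N^{-2/3})$. The inverse branch $\omega\approx\omega_*+\sqrt{(z-z_*)/\kappa}$ has positive imaginary part for $\operatorname{Im}z>0$, so it gives the required solution. Proposition I.1 applies, with $\kappa_N=\kappa+o(1)$ and $n_+(\mathsf M(z_*))=n_+(\hat T)$. As the $\mathfrak a_j$ have continuous laws, the counts converge.

In general, $\hat T^{-1}$ has $O(N^{1/3-\epsilon})$ eigenvalues outside $[-b_0,b_0]$, where $b_0=\|T^{-1}\|$. By the invariance of $W$ we may assume that $\hat T$ is diagonal. Consider two modifications:

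- Delete the coordinates with eigenvalue above $b_0$, and raise the eigenvalues below $-b_0$ to $-b_0$. By interlacing, $\mathcal N_1(z)$ can only increase.
- Delete the coordinates with eigenvalue below $-b_0$, and lower the eigenvalues above $b_0$ to $b_0$. Then $\mathcal N_1(z)$ can only decrease.

In each case the count is centred by $n_+$ of the modified $\hat T$. The preceding argument applies to both modifications and gives the same limit. ∎

## IV. When the noise is not Gaussian

Since (3.17) is deterministic, it suffices to extend Proposition III.3 to Assumption 2. In this section $t=0$.

For $\nu=(m,n)$, let $\Pi_\nu$ be the coordinate projection on the rows of $X$ that contain $\xi_\nu$ or its conjugate. It has rank at most $4L$, and

$$\sum_\nu\Pi_\nu\lesssim N I. \tag{4.1}$$

The matrix $H$ is affine in the real and imaginary parts of $\xi_\nu/\sqrt N$. The coefficients are Hermitian matrices $h=\Pi_\nu h\Pi_\nu$ with $\|h\|\le1$. We write $\partial_\nu^k$ for any derivative of order $k$ in these variables.

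Let $Q$ range over the finitely many resolvents $(H-Z_i-i\tilde\eta)^{-1}$ with $\tilde\eta\in\{\eta,2\eta,\eta'\}$. We call *control variables* the $O(N^4)$ quantities

$$\Pi_\nu Q\Pi_{\nu'},\qquad \mathsf y_\nu=\operatorname{Tr}(\Pi_\nu\operatorname{Im}Q)=\tilde\eta\|Q\Pi_\nu\|_F^2=\tilde\eta\|\Pi_\nu Q\|_F^2,\qquad \mathsf y=\tilde\eta\operatorname{Tr}\operatorname{Im}Q.$$

**Lemma IV.1.** *For Gaussian noise, all the control variables have norm $O(N^{6\delta})$ w.o.p.*

**Proof.** For a small constant $c_0>0$, Proposition III.1 also applies to $U+c_0\Pi_\nu$, with the same value of $n_+(\hat T)$. Thus $H-E$ and $H-E+c_0\Pi_\nu$ are invertible and have the same inertia. By monotonicity of the eigenvalues, $H-E+x\Pi_\nu$ is invertible for $0\le x\le c_0$. Therefore

$$0<I+c_0\Pi_\nu Q_E\Pi_\nu\lesssim I.$$

Since $\|\Omega+Q_E\|\lesssim1$, we get $\|\Pi_\nu\Omega\Pi_\nu\|\lesssim1$. Moreover,

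$$Q_E-(H-E+c_0\Pi_\nu)^{-1}=c_0Q_E\Pi_\nu(I+c_0\Pi_\nu Q_E\Pi_\nu)^{-1}\Pi_\nu Q_E\gtrsim Q_E\Pi_\nu Q_E.$$

Taking traces and applying (3.10) to both resolvents gives $\|Q_E\Pi_\nu\|_F^2\lesssim N^{2/3}$. The lemma follows from (3.12) and from $Q=(I+QV)Q_E$, where $\|QV\|\lesssim\theta_0^2/\tilde\eta$. ∎

**Lemma IV.2.** *Let $\Lambda=N^{7\delta}$, and suppose that all the control variables have norm at most $2\Lambda$. Let $\mathsf a$ be a control variable, or one of $\mathcal Y_0(Z_i)$ and $\mathcal E_0(Z_i)$. Then, for $1\le k\le5$,*

$$\max_\nu\|\partial_\nu^k\mathsf a\|\lesssim\Lambda^6,\qquad \sum_\nu\|\partial_\nu^k\mathsf a\|\lesssim\Lambda^6N/\eta.$$

**Proof.** We have $\partial_\nu^kQ=Q\Pi_\nu B\Pi_\nu Q$ with $\|B\|\lesssim\Lambda^{k-1}$. This gives the first bound for the blocks $\Pi_{\nu'}Q\Pi_{\nu''}$. By (4.1),

$$\sum_\nu\big(\|\Pi_{\nu'}Q\Pi_\nu\|_F^2+\|\Pi_\nu Q\Pi_{\nu'}\|_F^2\big)\lesssim N\mathsf y_{\nu'}/\eta.$$

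By the Cauchy–Schwarz inequality, this gives the second bound for the blocks and for $\mathsf y_{\nu'}$.

Next, $\partial_\nu^k(Q-Q^*)$ is a sum of differences between a product in $Q$ and the same product in $Q^*$. After telescoping, every term contains one factor $\operatorname{Im}Q$. By positivity, $\|\Pi_\nu(\operatorname{Im}Q)\Pi_{\nu'}\|_1\le(\mathsf y_\nu\mathsf y_{\nu'})^{1/2}$. This gives the first bound for $\mathsf y_{\nu'}$. With (3.18), it also gives $|\partial_\nu^k\mathcal Y_0(Z_i)|\lesssim\Lambda^{k-1}\sum_Q\mathsf y_\nu$.

Finally, $|\partial_\nu^k\mathsf y|\lesssim\Lambda^{k-1}\mathsf y_\nu$, and $\mathcal E_0(Z_i)$ is a variable $\mathsf y$ multiplied by a number less than one. The remaining bounds follow from $\sum_\nu\mathsf y_\nu\lesssim N\mathsf y/\eta$. ∎

**End of the proof of Theorem II.3.** Fix an even integer $p\ge6/\delta$, and put $\mathcal U=\sum_{\mathsf a}\|\mathsf a/\Lambda\|_p^p$, where the sum runs over the control variables. For Gaussian noise, $\mathcal U=o(1)$ w.o.p. by Lemma IV.1.

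Let $\Xi$ be a smooth function with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For a smooth function $\Phi$ that is bounded together with its derivatives, set

$$\mathsf F(\xi)=\Phi\big((\mathcal Y_0(Z_i),\mathcal E_0(Z_i))_i\big)\,\Xi(\mathcal U).$$

Lemma IV.2 applies on the support of $\mathsf F$. There, Hölder's inequality gives $\sum_{\mathsf a}\|\mathsf a/\Lambda\|_p^{p-j}\lesssim N^{4j/p}$. We also have $\|\cdot\|_p\lesssim N^{1/p}\|\cdot\|$. The chain rule therefore yields, for every $\xi$ and $1\le k\le5$,

$$\max_\nu|\partial_\nu^k\mathsf F|\lesssim N^{220\delta},\qquad \sum_\nu|\partial_\nu^k\mathsf F|\lesssim N^{5/3+220\delta}.$$

Let $\xi^G$ be an independent Gaussian noise and $\xi^r=\sqrt r\,\xi+\sqrt{1-r}\,\xi^G$. Differentiate $\mathbb E\,\mathsf F(\xi^r)$ in $r$. In the term indexed by $\nu$, expand $\partial_\nu\mathsf F$ in $\xi^r_\nu$ around zero. The terms with at most three derivatives of $\mathsf F$ have zero expectation, by Assumption 2. In the term with four derivatives, we restore the value of $\xi_\nu^r$ at the cost of a fifth derivative. There are $O(N^2)$ indices $\nu$, so integration in $r$ gives

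$$|\mathbb E\,\mathsf F(\xi)-\mathbb E\,\mathsf F(\xi^G)|\lesssim N^{-2}\sup_\xi\sum_\nu|\partial_\nu^4\mathsf F|+N^{-1/2}\sup_{\xi,\nu}|\partial_\nu^5\mathsf F|\to0.$$

Taking $\Phi=1$ shows that $\Xi(\mathcal U)\to1$ in probability for the non-Gaussian noise as well. We can therefore remove the cutoff, and Proposition III.3 holds under Assumption 2. ∎

## V. Conclusion

The largest canonical correlations between the past and the future that are not outliers fluctuate as they would for independent samples. This remains true with up to $M^{1/2-\epsilon}$ lags, and it turns the counting rule of [1] into a test with a prescribed asymptotic error probability. We have not determined the limit law for $L\gtrsim\sqrt M$, where we expect (1.2) to fail. We have also not treated noise with nonzero third moments.

## Appendix

### A. Proof of Lemma III.1

Let $\mathcal L[B]=\mathcal S[TBT]$. The space $\ker\varphi$ is invariant under $\mathcal L$, and $\mathcal L_0=(1-t)\mathcal L$ on it. The map $\mathcal L$ sends a matrix $B$ of degree $k$ to a combination of the $F_k^{ii'}$ and $G_k^{ii'}$, with coefficients $O(\|B\|)$. It vanishes in degrees $|k|\ge2L$.

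Put $\ell_k^{ii'}=\#\{(l,l')\in\mathcal I_i\times\mathcal I_{i'}:l-l'=k\}/L$. From (2.2),

$$\mathcal L[F_k^{ii'}]=\ell_k^{ii'}G_k^{ii'},\qquad \mathcal L\Big[\sum_{i,i'}w_{ii'}G_k^{ii'}\Big]=\Big(1-\frac{|k|}N\Big)\sum_{i,i'}(\Gamma w\Gamma)_{ii'}F_k^{ii'}.$$

Up to the factor $1-|k|/N\le1$, the map $\mathcal L^2$ thus acts on the $2\times2$ coefficient matrix by $w_{ii'}\mapsto\ell_k^{ii'}(\Gamma w\Gamma)_{ii'}$.

**Nonzero degrees.** Let $0<k<L$ and $x=k/L$. Then $\ell_k^{pp}=\ell_k^{ff}=1-x$, $\ell_k^{fp}=x$ and $\ell_k^{pf}=0$. After one step $w_{pf}=0$. With $w_\pm=w_{pp}\pm w_{ff}$, the map is then

$$w_-\mapsto-(1-x)(1-2c)w_-,\qquad w_+\mapsto(1-x)(w_+-2ab\,w_{fp}),\qquad w_{fp}\mapsto x(a^2w_{fp}-ab\,w_+).$$

As $ab\le1/2$ and $a^2\le1/2$, it contracts the norm $|w_-|+|w_+|+\frac32|w_{fp}|$ by the factor $1-x/4$.

If $L\le k<2L$, only $w_{fp}$ survives, and it is multiplied by at most $a^2\le1/2$. Negative degrees follow by taking adjoints. So, for $B$ of degree $k\ne0$,

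$$\|\mathcal L^j[B]\|\lesssim\big(1-\tfrac14\min(1,|k|/L)\big)^{j/2}\|B\|.$$

Summing the Neumann series for $(1-r(1-t)\mathcal L)^{-1}$ proves item 2 for $\theta=0$ and $k\ne0$.

**Degree zero.** The image of $\mathcal L$ lies in the span of the $F_0^{ii}$ and $G_0^{ii}$. On this four-dimensional space its eigenvalues are $1$, $-1$ and $\pm i\sqrt{1-2c}$. The eigenvalue $1$ belongs to $I$, and the other three belong to $\ker\varphi$. This proves item 2 in degree zero.

**Construction of $T_\theta$.** With $\omega=\theta I+\omega'$ and $\varphi(\omega')=0$, equation (3.5) reads

$$(1-\mathcal L_0)\omega'-E_\theta I=\mathcal S_t[T\omega T\omega T]+O(\|\omega\|^3).$$

On the real symmetric part of $\mathcal A$, the left side is a linear function of $(\omega',E_\theta)$ with bounded inverse. The analytic implicit function theorem gives a solution with $\omega'=O(\theta^2)$. Applying $\varphi$ and (3.1) gives $E_\theta=\kappa\theta^2+O(\theta^3)$.

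On each degree, $\|\mathcal L_{\theta_0}-\mathcal L_0\|\lesssim\theta_0=o(1/L)$. Item 2 for $\theta=\theta_0$ follows by perturbation.

Differentiating (3.5) in $\theta$ gives $\dot\omega-\mathcal L_\theta[\dot\omega]=\dot E\,I$, where $\dot\omega=I+O(\theta)$ and $\dot E=2\kappa\theta+O(\theta^2)$. Thus $\mathcal L_\theta[\dot\omega]\le(1-\kappa\theta)\dot\omega$ for small $\theta$. Since $\mathcal L_\theta$ preserves positivity, $\|\mathcal L_\theta^j\|\lesssim(1-\kappa\theta)^j$. This proves item 1. ∎

### B. Proof of Lemma III.2

Put $\Delta=\sqrt r\,X_tQ+r\mathcal S_t[Q]Q$ and $\mathfrak t=\tau/\theta_0$. Let $B$ be deterministic, and either an element of $\mathcal J$ or of the form $J\Pi B'\Pi J'$ with $J,J'\in\mathcal J$ and $\|B'\|\le1$. We first prove that, for fixed $r$ and $Z$ and every $p$,

$$\big\|\mathbf 1_{\{Q\text{ is }\tau\text{-controlled}\}}\,\langle B\Delta\rangle\big\|_{L^p}\lesssim\mathfrak t/N=\tau N^{-2/3-\delta}. \tag{B.1}$$

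**Covariance bounds.** Write $\sqrt r\,X_t=\sum_\mu g_\mu X^\mu$, with independent standard real Gaussian variables $g_\mu$ and deterministic Hermitian matrices $X^\mu$. Let $\Omega$ be $\tau$-admissible. Hölder's inequality for Schatten norms gives

$$\|J\Pi B'\Pi J'\|_\Omega^2\le\|J\Pi J^*\|_\Omega\,\|J'^*\Pi J'\|_\Omega\le\tau.$$

Since $\mathcal J$ is closed under products, it follows that

$$\sum_j\big(\|J_j\|_\Omega^2+\|J_j'\|_\Omega^2+\|BJ_j\|_\Omega^2+\|BJ_jB^*\|_\Omega^2\big)\lesssim\mathfrak t. \tag{B.2}$$

Let $Q_1,Q_2$ have the form $\Omega^{1/2}O\Omega^{1/2}$ with $\|O\|\le2$. Then $|\langle Q_1B_1Q_2B_2\rangle|\le4\|B_1\|_\Omega\|B_2\|_\Omega$ for all $B_1,B_2$. For $\beta=2$, (3.3) and (B.2) give

$$\sum_\mu|\operatorname{Tr}BX^\mu Q_1|^2\lesssim\sum_j|\langle Q_1BJ_jB^*Q_1^*J_j'\rangle|\lesssim\mathfrak t, \tag{B.3}$$

$$\sum_{\mu,\mu'}|\operatorname{Tr}BX^\mu Q_1X^{\mu'}Q_2|^2\lesssim\sum_{j,j'}|\langle Q_1J_{j'}Q_1^*J_j'\rangle|\,|\langle J'_{j'}Q_2BJ_jB^*Q_2^*\rangle|\lesssim\mathfrak t^2. \tag{B.4}$$

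The real matrix $X_t$ has the law of $(X^{\mathbb C}+(X^{\mathbb C})^{\mathsf T})/\sqrt2$, where $X^{\mathbb C}$ is its complex counterpart. So the variance of any complex linear functional is at most doubled in the real case. Applying this to each index in turn proves (B.3) and (B.4) for $\beta=1$.

**Localization.** Let $\mathcal G$ be the set of $g$ for which $Q$ is $\tau$-controlled. Take $g\in\mathcal G$ with a corresponding $\Omega$. For a real vector $h$, the Cauchy–Schwarz inequality and (B.4), with $B=I$ and $Q_1=Q_2=\Omega$, give

$$\Big\|\Omega^{1/2}\Big(\sum_\mu h_\mu X^\mu\Big)\Omega^{1/2}\Big\|_F^2=\sum_{\mu,\mu'}h_\mu h_{\mu'}\operatorname{Tr}X^\mu\Omega X^{\mu'}\Omega\lesssim\mathfrak t\|h\|^2.$$

Let $\varrho=c_0\mathfrak t^{-1/2}$ with $c_0$ small. By (3.7), within distance $3\varrho$ of $\mathcal G$ the resolvent exists and has the form required in (B.3) and (B.4). Define

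$$\mathsf u_\mu(g)=\min\Big(1,\big(2-\operatorname{dist}(g,\mathcal G)/\varrho\big)_+\Big)\,\langle BX^\mu Q\rangle.$$

Then $\|\mathsf u\|\lesssim\sqrt{\mathfrak t}/N$ and $\|\nabla\mathsf u\|_F\lesssim(\mathfrak t+\sqrt{\mathfrak t}/\varrho)/N\lesssim\mathfrak t/N$. On $\mathcal G$, by (3.3),

$$\sum_\mu(g_\mu\mathsf u_\mu-\partial_\mu\mathsf u_\mu)=\langle B\Delta\rangle+\mathbf 1_{\beta=1}\frac r{4N}\sum_jd_j\langle BJ_jQ^{\mathsf T}(J_j')^{\mathsf T}Q\rangle.$$

The last term is $O(\mathfrak t/N)$ by (B.2), because $\Omega$ is real when $\beta=1$. Meyer's inequality (1.3) now proves (B.1).

**Uniformity.** W.o.p., $\|X_t\|\le N$. Also $\|\Omega\|\le N$ for every $\tau$-admissible $\Omega$, by (3.6). The pairs $(\sqrt r,Z)$ admit an $N^{-20}$-net of polynomial size. If $Q$ is $\tau$-controlled at some pair, then by (3.7) it is $4\tau$-controlled at the nearest point of the net, and $\Delta$ changes by $O(1/N)$.

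Now fix any deterministic family, of polynomial size, of matrices $B$ as above. By (B.1) and a union bound, w.o.p. we have $|\langle B\Delta\rangle|\le\psi$ for all $B$ in the family, whenever $Q$ is $\tau$-controlled.

**Expansion.** The definitions give $(\hat T_\theta^{-1}-w)Q=I-\Delta$. Hence

$$Q=\sum_{j<10}(\hat T_\theta w)^j\hat T_\theta(I-\Delta)+(\hat T_\theta w)^{10}Q.$$

The last term has norm $O(1/N)$. We have $\hat T_\theta=T_\theta+T_\theta\Pi B'\Pi T_\theta$, where $B'=T_\theta^{-1}(\hat T_\theta-T_\theta)T_\theta^{-1}$ is bounded. Moreover, $w$ is a combination of elements of $\mathcal J$ whose coefficients have total modulus $O(|w|_*)$.

Multiply the expansion by $J$ or $J\Pi J^*$ and take the trace. The terms containing $\Delta$ are combinations, with coefficients of bounded total modulus, of quantities $\langle B\Delta\rangle$ from a deterministic family of polynomial size. They are therefore $O(\psi)$.

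In the other terms, replacing $\hat T_\theta$ by $T_\theta$ costs $O(\operatorname{rank}U/N)=O(\psi)$. The terms with $j\ge3$ are $O(N^{-3/4})=O(\psi)$. This proves (3.8). Equation (3.9) follows by taking $B=J_j'$ in (3.8) and using (3.2). ∎
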